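\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\e{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title{A short proof of the central limit theorems for the stochastic heat equation with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Quantitative Central Limit Theorem (QCLT) of Balan and Salins, and of its functional version, for the spatial average of the nonlinear stochastic heat equation with drift, driven by space-time white noise on the line. We cut off the heat kernel at distance $n$ in the $n$-th Picard iteration. The solution becomes a geometrically convergent series of fields with finite range of dependence, and the variance in the Stein-Malliavin bound can be estimated by independence. The proof uses no second Malliavin derivative and no pointwise estimate of the first one. It gives the rate $R^{-1/2}$ in total variation as soon as the coefficients have bounded and H\"older continuous first derivatives. We also determine exactly when the limiting variance is positive.
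\end{abstract}

\section{Introduction}

Let $u$ be the random field solution of a stochastic partial differential equation on the line, with constant initial condition. Its {\em spatial average}
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-\bE[u(t,x)]\big)dx, \qquad \s_R^2(t)=\bE[F_R^2(t)],
\]
is expected to behave for large $R$ like a sum of about $R$ independent random variables. Huang, Nualart and Viitasaari \cite{HNV20} confirmed this for the stochastic heat equation without drift. Using Stein's method and Malliavin calculus, they proved that $F_R(t)/\s_R(t)$ is within $CR^{-1/2}$ of a standard normal variable $Z$ in the total variation distance $d_{TV}$. Colored noises and nonlinear functions of the solution were then treated in \cite{HNVZ20,CKNP23}, among many other works.

\medskip

Without drift, the equation itself displays $F_R(t)$ as an It\^o integral with an explicit integrand, and the argument of \cite{HNV20} relies on this. The equation with drift,
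\begin{equation}
\label{SHE}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+b(u)+\s(u)\dot W, \quad t>0,\ x\in\bR, \qquad u(0,\cdot)=1,
\end{equation}
was first treated by Balan and Salins \cite{BS}, for $b,\s\in C^2(\bR)$ with bounded first and second derivatives. They apply the second-order Poincar\'e inequality of Vidotto \cite{vidotto20}, which calls for pointwise moment bounds on the Malliavin derivatives $Du$ and $D^2u$. These bounds rest on an inequality for products of heat kernels, a Gronwall-type lemma for ratios of kernels, and a lemma transferring pointwise bounds to weak limits. Balan and Stephenson \cite{BSt} have since studied the wave equation with drift, also by estimating $D^2u$.

\medskip

A second line of work uses {\em localization}. Conus, Joseph and Khoshnevisan \cite{CJK13} showed that Picard iterations with a truncated heat kernel have finite range of dependence and approximate the solution in $L^p(\Omega)$. That this should give a CLT is suggested in \cite{HNV20} and explained heuristically in the introduction of \cite{BSt}; limit theorems based on localization are proved in \cite{KY22}. Recently, Li and Milesis \cite{LM} combined localization with Stein's method to obtain the rate $R^{-1/2}$ in the Kolmogorov distance, for measurable functions of the solution of the wave equation with drift, or of the heat equation without drift.

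\medskip

The purpose of this article is to show that localization, carried out in the norm of $\bD^{1,4}$ instead of $L^p(\Omega)$, gives the total variation bound of \cite{BS} with very little computation.

\medskip

In \eqref{SHE}, $W$ is an isonormal Gaussian process over $\cH=L^2(\bR_+\times\bR)$, with completed natural filtration $(\cF_t)_{t\geq0}$. All random variables are measurable with respect to $W$. We write $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$.

\begin{definition}
{\rm A {\em solution} of \eqref{SHE} is a predictable field $u$, with second moments bounded on $[0,T]\times\bR$ for each $T>0$, such that
\[
u(t,x)=1+\int_0^t\!\int_{\bR}G_{t-s}(x-y)\Big(b\big(u(s,y)\big)dyds+\s\big(u(s,y)\big)W(ds,dy)\Big).
\]}
\end{definition}

We work under one of two hypotheses. The second implies the first.

\begin{assumption}
\label{A1}
{\rm $b$ and $\s$ are globally Lipschitz.}
\end{assumption}

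\begin{assumption}
\label{A2}
{\rm $b$ and $\s$ are differentiable, and $b',\s'$ are bounded and globally H\"older continuous of some order $\alpha\in(0,1]$.}
\end{assumption}

Under Assumption \ref{A1}, there is a unique solution, and its law is invariant under translations in $x$; see \cite{walsh86,dalang99}. The hypothesis of \cite{BS} implies Assumption \ref{A2} with $\alpha=1$.

One degenerate situation has to be set aside. Let $\mu$ solve $\mu'=b(\mu)$ with $\mu(0)=1$, and let
\[
t_0=\inf\{s\geq0;\ \s(\mu(s))\neq0\}\in[0,\infty].
\]
In particular, $t_0=0$ if $\s(1)\neq0$. For $t\leq t_0$, uniqueness gives $u(t,x)=\mu(t)$, so that $F_R(t)=0$ and the ratio $F_R(t)/\s_R(t)$ is undefined.

The next two theorems contain Theorems 1.4 and 1.5 of \cite{BS}, respectively.

\begin{theorem}
\label{main1}
Under Assumption \ref{A1}:\\
(i) for each $t>0$, the stationary process $u(t,\cdot)$ is ergodic;\\
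(ii) for all $t,s\geq0$, the function $\rho_{t,s}(x)=\Cov(u(t,x),u(s,0))$ is integrable, and
\[
\lim_{R\to\infty}\frac1R\bE[F_R(t)F_R(s)]=\Sigma_{t,s}:=2\int_{\bR}\rho_{t,s}(x)dx;
\]
(iii) if $t>t_0$, then $\Sigma_{t,t}>0$, and $\s_R(t)>0$ for all $R>0$.
\end{theorem}

\begin{theorem}
\label{main2}
Under Assumption \ref{A2}:\\
(i) (QCLT) for each $t>t_0$, there is a constant $C_t$ such that
\[
d_{TV}\left(\frac{F_R(t)}{\s_R(t)},Z\right)\leq C_tR^{-1/2}\quad\mbox{for all $R>0$};
\]
(ii) (FCLT) each process $F_R(\cdot)$ has a modification which is locally H\"older continuous of every order $\gamma<1/2$. As $R\to\infty$, $R^{-1/2}F_R(\cdot)$ converges in distribution in $C([0,\infty))$, with the topology of locally uniform convergence, to a centered Gaussian process $\cG$ with covariance $\Sigma_{t,s}$.
\end{theorem}

The proof of the QCLT has three steps.
\begin{description}
\item[(a)] Truncate $G$ at distance $n$ in the $n$-th Picard iteration $u_n$. Then $U_n=u_n-u_{n-1}$, evaluated at $x$, depends only on the noise within distance $n^2$ of $x$. The usual contraction argument shows that its $\bD^{1,4}$ norm is $O(2^{-\alpha n})$.
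\item[(b)] The Stein-Malliavin bound involves the variance of $\Gamma(F_R(t),F_R(t))$, where $\Gamma$ is a continuous bilinear map on $\bD^{1,4}$ which respects locality. Expand it using $u=1+\sum_nU_n$.
\item[(c)] The $(m,n)$ term is the integral over $[-R,R]$ of a field with finite range of dependence. Its standard deviation is at most $C\sqrt R\,(m^2+n^2)^{3/2}2^{-\alpha(m+n)}$, and this is summable.
\end{description}
The same series gives ergodicity, the limiting covariance and tightness. No result of \cite{BS} is used, and we do not recover their pointwise bounds on $Du$ and $D^2u$.

The truncated iterations are a variant of those in \cite{CJK13}, and the weighted norms in step {\bf (a)} are those of \cite{FK09}. Decomposing a weakly dependent field into pieces of increasing range is a classical device; see \cite{fischer} for a version adapted to normal approximation. The Stein-Malliavin bound comes from \cite{NP12,HNV20}, and its use with the martingale representation goes back at least to \cite{PT13}. What appears to be new is the combination {\bf (a)}--{\bf (c)}, which makes the second derivative unnecessary.

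Theorem \ref{main1}.(iii) is a separate matter. The inequality $\Sigma_{t,t}>0$ is used in the arXiv version of \cite{BS} but is not verified there. We prove it in the appendix, which is the only place where a comparison theorem is needed.

\medskip

Section \ref{sec-prelim} gathers standard facts and a lemma on local fields. Step {\bf (a)} is carried out in Section \ref{sec-Picard}. Parts (i) and (ii) of Theorem \ref{main1} are proved in Section \ref{sec-cov}, the QCLT in Section \ref{sec-QCLT}, and the FCLT in Section \ref{sec-FCLT}.

\section{Preliminaries}
\label{sec-prelim}

We fix $T>0$ and a constant $L\geq1$ which bounds $|b(0)|$, $|\s(0)|$, the Lipschitz constants of $b,\s$ and, under Assumption \ref{A2}, the H\"older constants of $b',\s'$. The letter $C$ denotes constants which may depend on $T,L,\alpha$ and the moment order $p\geq2$, but never on $R$, $m$ or $n$.

\subsection{Malliavin Calculus}

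The facts recalled here can be found in Chapter 1 of \cite{nualart06}.

\medskip

$\bullet$ {\bf Sobolev norms.} We write $\|\cdot\|_p$ for the norm of both $L^p(\Omega)$ and $L^p(\Omega;\cH)$. Let $D$ be the Malliavin derivative, with domain $\bD^{1,2}$, and set
\[
\|X\|_{0,p}=\|X\|_p,\qquad\|X\|_{1,p}=\|X\|_p+\|DX\|_p.
\]
The corresponding Banach spaces are $\bD^{0,p}=L^p(\Omega)$ and $\bD^{1,p}$. We treat $j=0$ and $j=1$ together, with the convention that {\em Assumption \ref{A1} is in force when $j=0$, and Assumption \ref{A2} when $j=1$}. For $f\in\{b,\s\}$, we have
\begin{align}
\label{growth}
\|f(X)\|_{j,p}&\leq L(1+\|X\|_{j,p}),\\
\label{diff}
\|f(X)-f(Y)\|_{j,p}&\leq L\|X-Y\|_{j,p}+jL\|X-Y\|_{2p}^{\alpha}\|DY\|_{2p},
\end{align}
where the last term is absent if $j=0$. For $j=1$, these follow from the chain rule $Df(X)=f'(X)DX$, the identity
\[
Df(X)-Df(Y)=f'(X)(DX-DY)+\big(f'(X)-f'(Y)\big)DY,
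\]
and H\"older's inequality.

Let $\cX_j$ be the class of adapted fields on $[0,T]\times\bR$ which are bounded and continuous as maps into $\bD^{j,p}$, for every $p\geq2$. We always use predictable versions of such fields and of their derivatives. By \eqref{growth} and \eqref{diff}, $b(X)$ and $\s(X)$ belong to $\cX_j$ if $X$ does. Lebesgue integrals of these fields are Bochner integrals in $\bD^{j,p}$.

\medskip

$\bullet$ {\bf It\^o integrals.} If $X\in\cX_j$ and $k\in L^2([0,T]\times\bR)$ is deterministic, then
\begin{equation}
\label{Ito}
\left\|\int kX\,dW\right\|_{j,p}\leq c_p\left(\int_0^T\!\int_{\bR}k^2(s,y)\|X(s,y)\|_{j,p}^2\,dyds\right)^{1/2}.
\end{equation}
For $j=0$, this is the Burkholder-Davis-Gundy (BDG) inequality followed by Minkowski's inequality. For $j=1$, we also use the commutation rule $D\int kX\,dW=kX+\int k\,DX\,dW$, bounding the first term by Minkowski's inequality and the second by the BDG inequality for $\cH$-valued martingales \cite{DZ14}.

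\medskip

$\bullet$ {\bf The Stein-Malliavin bound.} By the martingale representation theorem, each $Y\in L^2(\Omega)$ equals $\bE[Y]+\int v(Y)\,dW$ for a unique predictable $v(Y)\in L^2(\Omega;\cH)$. The map $v$ is linear, and $\|v(Y)\|_4\leq C\|Y\|_4$ by the BDG and Doob inequalities. Hence
\[
\Gamma(X,Y):=\langle DX,v(Y)\rangle_{\cH}
\]
is bilinear, vanishes if $X$ or $Y$ is constant, and satisfies
\begin{equation}
\label{Gamma}
\|\Gamma(X,Y)\|_2\leq C\|X\|_{1,4}\|Y\|_4.
\end{equation}
If $F\in\bD^{1,4}$ is centered with variance $\tau^2>0$, then
\begin{equation}
\label{SM}
d_{TV}(F/\tau,Z)\leq\frac{2}{\tau^2}\sqrt{\Var\,\Gamma(F,F)}.
\end{equation}
We recall why. The duality between $D$ and the It\^o integral gives $\bE[Ff(F)]=\bE[f'(F)\Gamma(F,F)]$ for $f\in C^1(\bR)$ with $f'$ bounded. In particular, $\bE[\Gamma(F,F)]=\tau^2$. For continuous $h:\bR\to[0,1]$, Stein's equation $f'(z)-zf(z)=h(z)-\bE[h(Z)]$ has a $C^1$ solution with $|f'|\leq2$ (Theorem 3.3.1 of \cite{NP12}). Therefore
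\[
\bE[h(F/\tau)]-\bE[h(Z)]=\bE\big[f'(F/\tau)\big(1-\tau^{-2}\Gamma(F,F)\big)\big],
\]
and \eqref{SM} follows by taking the supremum over $h$.

\subsection{Local random fields}

For an interval $I$, let $\cF^I$ be the completed $\s$-field generated by the restriction of $W$ to $\bR_+\times I$. Intervals with disjoint interiors give independent $\s$-fields.

If $X\in\bD^{1,2}$ is $\cF^I$-measurable, then $DX$ and $v(X)$ are $\cF^I$-measurable and vanish outside $\bR_+\times I$. For $DX$, this is Proposition 1.2.8 of \cite{nualart06}. For $v(X)$, apply the representation theorem to the restricted noise and use uniqueness. Thus, if $X,Y\in\bD^{1,2}$ are measurable with respect to $\cF^I$ and $\cF^J$ respectively, then
\begin{equation}
\label{Gamma-loc}
\mbox{$\Gamma(X,Y)$ is $\cF^I\vee\cF^J$-measurable, and is zero if $I\cap J=\emptyset$.}
\end{equation}

We call a field $\{Y(x)\}_{x\in\bR}$ {\em $\ell$-local} if $Y(x)$ is $\cF^{[x-\ell,x+\ell]}$-measurable for every $x$.

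\begin{lemma}
\label{lem-local}
Let $\ell>0$ and $p\geq2$, and let $Y:\bR\to L^p(\Omega)$ be bounded, continuous and $\ell$-local. For every $\varphi\in L^1(\bR)\cap L^2(\bR)$,
\[
\left\|\int_{\bR}\varphi(x)\big(Y(x)-\bE[Y(x)]\big)dx\right\|_p\leq C_p\sqrt{\ell}\,\|\varphi\|_{L^2(\bR)}\sup_x\|Y(x)\|_p,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is centered and $\|Y(x)\|_p\leq1$. The integral equals
\[
\int_0^{2\ell}\sum_{i\in\bZ}\varphi(x+2\ell i)Y(x+2\ell i)\,dx,
\]
and for fixed $x$ the summands are independent. Independent centered variables satisfy $\|\sum_i\xi_i\|_p\leq C_p(\sum_i\|\xi_i\|_p^2)^{1/2}$, by the Marcinkiewicz-Zygmund and Minkowski inequalities. So the norm of the integral is at most
\[
C_p\int_0^{2\ell}\Big(\sum_{i\in\bZ}\varphi^2(x+2\ell i)\Big)^{1/2}dx\leq C_p\sqrt{2\ell}\,\|\varphi\|_{L^2(\bR)}.\qedhere
\]
\end{proof}

\section{Moment bounds for the truncated Picard iterations}
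\label{sec-Picard}

For a deterministic kernel $K$ and fields $X,Y\in\cX_j$, we write
\[
K[X,Y](t,x)=\int_0^t\!\int_{\bR}K_{t-s}(x-y)\big(X(s,y)dyds+Y(s,y)W(ds,dy)\big).
\]
With $G^{(n)}_s(y)=G_s(y)1_{\{|y|\leq n\}}$, we define $u_0=1$ and, for $n\geq1$,
\begin{equation}
\label{Picard}
u_n=1+G^{(n)}\big[b(u_{n-1}),\s(u_{n-1})\big],\qquad U_n=u_n-u_{n-1}.
\end{equation}

\begin{theorem}
\label{th-series}
Under Assumption \ref{A1}, the fields $u_n$ belong to $\cX_0$, and $u_n(t,\cdot)$ and $U_n(t,\cdot)$ are $n^2$-local. Moreover, for all $p\geq2$, $t\leq T$ and $x\in\bR$,
\begin{equation}
\label{series0}
\|U_n(t,x)\|_p\leq C2^{-n}\qquad\mbox{and}\qquad u(t,x)=1+\sum_{n\geq1}U_n(t,x).
\end{equation}
Under Assumption \ref{A2}, the fields $u_n$ belong to $\cX_1$, and
\begin{equation}
\label{series1}
\|U_n(t,x)\|_{1,p}\leq C2^{-\alpha n}.
\end{equation}
\end{theorem}

\begin{proof}
{\em Step 1. (A contraction estimate)} Let $\widehat G_s(y)=e^{|y|}G_s(y)$. From $|y|\leq s+y^2/(4s)$ we get $\widehat G_s\leq\sqrt2e^sG_{2s}$, so $\widehat G$ is integrable and square-integrable on $(0,T]\times\bR$. By dominated convergence, we can choose $\beta=\beta(T,p,L)>0$ such that
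\[
\int_0^T\!\int_{\bR}e^{-\beta s}\widehat G_s(y)dyds\leq\frac1{8L}
\quad\mbox{and}\quad
c_p\left(\int_0^T\!\int_{\bR}e^{-2\beta s}\widehat G_s^2(y)dyds\right)^{1/2}\leq\frac1{8L}.
\]
Set $N(X)=\sup_{t\leq T,\,x\in\bR}e^{-\beta t}\|X(t,x)\|_{j,p}$. If $|K|\leq\widehat G$ and $X,Y\in\cX_j$, then Minkowski's inequality and \eqref{Ito} give
\begin{equation}
\label{contr}
N\big(K[X,Y]\big)\leq\frac{N(X)+N(Y)}{8L}.
\end{equation}
The same two inequalities, with the continuity of translations in $L^1$ and $L^2$, show that $K[X,Y]\in\cX_j$. By induction, $u_n\in\cX_j$. By \eqref{growth} and \eqref{contr}, $N(u_n)\leq1+\frac14(1+N(u_{n-1}))$. Hence
\begin{equation}
\label{bounded}
N(u_n)\leq2\quad\mbox{for all $n\geq0$}.
\end{equation}

{\em Step 2. (Geometric decay)} For $n\geq1$,
\begin{align*}
U_{n+1}={}&\big(G^{(n+1)}-G^{(n)}\big)\big[b(u_n),\s(u_n)\big]\\
&+G^{(n)}\big[b(u_n)-b(u_{n-1}),\s(u_n)-\s(u_{n-1})\big].
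\end{align*}
We have $|G^{(n+1)}-G^{(n)}|\leq e^{-n}\widehat G$. We apply \eqref{contr} to both terms, using \eqref{growth} and \eqref{bounded} for the first and \eqref{diff} for the second:
\[
N(U_{n+1})\leq e^{-n}+\frac14N(U_n)+\frac j4\sup_{t\leq T,\,x\in\bR}\|U_n(t,x)\|_{2p}^{\alpha}\|Du_{n-1}(t,x)\|_{2p}.
\]
For $j=0$, induction gives $N(U_n)\leq C2^{-n}$, which is the bound in \eqref{series0}. For $j=1$, we use this bound and \eqref{bounded}, both with $2p$ in place of $p$, to get
\[
N(U_{n+1})\leq\frac14N(U_n)+C2^{-\alpha n}.
\]
Since $2^{-\alpha}\geq\frac12$, induction gives \eqref{series1}.

\medskip

{\em Step 3. (The limit)} Take $j=0$. By Step 2, $u_n$ converges in the norm $N$ to a field $u_\infty\in\cX_0$. Since $|G-G^{(n)}|\leq e^{-n}\widehat G$, estimate \eqref{contr} lets us pass to the limit in \eqref{Picard}. Thus $u_\infty=1+G[b(u_\infty),\s(u_\infty)]$, and $u_\infty=u$ by uniqueness.

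\medskip

{\em Step 4. (Locality)} The field $u_0$ is deterministic. Suppose that $u_{n-1}(s,\cdot)$ is $(n-1)^2$-local for all $s$, and let $I=[x-n^2,x+n^2]$. The integrands which define $u_n(t,x)$ vanish for $|y-x|>n$. They are $\cF^I$-measurable, because $n+(n-1)^2\leq n^2$. Approximating them by step processes, we see that $u_n(t,x)$ is $\cF^I$-measurable.
\end{proof}

\section{Ergodicity and limiting covariance}
\label{sec-cov}

Only the $L^2(\Omega)$ part of Theorem \ref{th-series} is needed here.

\medskip

{\bf Proof of Theorem \ref{main1}.(i)-(ii):} Let $f,g$ be bounded Lipschitz functions on $\bR^d$, let $x_1,\ldots,x_d\in\bR$, and consider
\[
\Cov\Big(f\big(u(t,x_1),\ldots,u(t,x_d)\big),\ g\big(u(t,x_1+a),\ldots,u(t,x_d+a)\big)\Big).
\]
By \eqref{series0}, replacing $u$ by $u_n$ changes this covariance by $O(2^{-n})$, uniformly in $a$. After the replacement, it vanishes for large $|a|$, by locality. So the covariance tends to $0$ as $|a|\to\infty$. This means that $u(t,\cdot)$ is mixing, and hence ergodic.

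Next, $\rho_{t,s}(x)=\sum_{m,n\geq1}\Cov(U_m(t,x),U_n(s,0))$. The $(m,n)$ term is bounded by $C2^{-m-n}$, and is zero when $|x|>m^2+n^2$. Therefore
\[
\int_{\bR}|\rho_{t,s}(x)|dx\leq C\sum_{m,n\geq1}(m^2+n^2)2^{-m-n}<\infty.
\]
Stationarity and dominated convergence now yield
\[
\frac1R\bE[F_R(t)F_R(s)]=\int_{\bR}\Big(2-\frac{|x|}R\Big)_+\rho_{t,s}(x)dx\longrightarrow\Sigma_{t,s}.
\]
\qed

\section{Quantitative CLT}
\label{sec-QCLT}

We state the variance bound for linear combinations, so that it can be used again for the FCLT.

\begin{proposition}
\label{prop-var}
Suppose that Assumption \ref{A2} holds. Let $F=\sum_{i=1}^da_iF_R(t_i)$, where $a_i\in\bR$ and $t_i\in[0,T]$. Then $F\in\bD^{1,4}$ and
\[
\Var\,\Gamma(F,F)\leq CR\quad\mbox{for all $R>0$},
\]
with a constant $C$ which also depends on $a_1,\ldots,a_d$.
\end{proposition}

\begin{proof}
Let $X_n(x)=\sum_ia_iU_n(t_i,x)$. By Theorem \ref{th-series}, $X_n$ is $n^2$-local, $\|X_n(x)\|_{1,4}\leq C2^{-\alpha n}$, and $F$ differs by a constant from $\sum_n\int_{-R}^RX_n(x)dx$. This series converges absolutely in $\bD^{1,4}$. By bilinearity and \eqref{Gamma},
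\[
\Gamma(F,F)=\sum_{m,n\geq1}\int_{-R}^RY_{m,n}(x)dx,\qquad Y_{m,n}(x):=\int_{-R}^R\Gamma\big(X_m(x),X_n(y)\big)dy,
\]
where the series converges in $L^2(\Omega)$, and each $Y_{m,n}$ is $L^2(\Omega)$-continuous.

Put $\ell=m^2+n^2$. By \eqref{Gamma-loc}, $\Gamma(X_m(x),X_n(y))$ is zero if $|x-y|>\ell$, and is $\cF^{[x-2\ell,x+2\ell]}$-measurable otherwise. Hence $Y_{m,n}$ is $2\ell$-local, and \eqref{Gamma} gives
\[
\|Y_{m,n}(x)\|_2\leq C\ell\,2^{-\alpha(m+n)}.
\]
We apply Lemma \ref{lem-local} with $p=2$ and $\varphi=1_{[-R,R]}$ to each term, and sum:
\[
\sqrt{\Var\,\Gamma(F,F)}\leq C\sqrt R\sum_{m,n\geq1}(m^2+n^2)^{3/2}\,2^{-\alpha(m+n)}\leq C\sqrt R.\qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{main2}.(i):} By Theorem \ref{main1}.(ii)-(iii), there is $R_0>0$ such that $\s_R^2(t)\geq\frac12\Sigma_{t,t}R>0$ for $R\geq R_0$. For these $R$, \eqref{SM} and Proposition \ref{prop-var} give
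\[
d_{TV}\left(\frac{F_R(t)}{\s_R(t)},Z\right)\leq\frac{C\sqrt R}{\s_R^2(t)}\leq\frac{2C}{\Sigma_{t,t}}R^{-1/2}.
\]
For $R<R_0$, it is enough to note that $d_{TV}\leq1\leq(R_0/R)^{1/2}$. \qed

\section{Functional CLT}
\label{sec-FCLT}

We now prove Theorem \ref{main2}.(ii). It suffices to work on $[0,T]$, since $T$ is arbitrary.

\medskip

{\bf Step 1.} (Finite-dimensional distributions) Let $F$ be as in Proposition \ref{prop-var}, and let $\tau_R^2=\Var(F)$. By Theorem \ref{main1}.(ii), $\tau_R^2/R\to\tau^2:=\sum_{i,l}a_ia_l\Sigma_{t_i,t_l}$. If $\tau=0$, then $F/\sqrt R\to0$ in $L^2(\Omega)$. If $\tau>0$, then \eqref{SM} and Proposition \ref{prop-var} give
\[
d_{TV}(F/\tau_R,Z)\leq C\sqrt R/\tau_R^2\to0.
\]
In both cases $F/\sqrt R$ converges in distribution to $N(0,\tau^2)$, and the Cram\'er-Wold theorem applies.

\medskip

{\bf Step 2.} (H\"older continuity and tightness) We show that for all $p\geq2$, $R>0$ and $0\leq s<t\leq T$,
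\begin{equation}
\label{incr}
\|F_R(t)-F_R(s)\|_p\leq C\sqrt{R(t-s)}.
\end{equation}
Let $B=b(u)-\bE[b(u)]$ and $k_t(r,y)=1_{\{r<t\}}\int_{-R}^RG_{t-r}(x-y)dx$. By the ordinary and stochastic Fubini theorems,
\[
F_R(t)=\int_0^T\!\int_{\bR}k_t(r,y)\Big(B(r,y)dyds_r+\s\big(u(r,y)\big)W(dr,dy)\Big),
\]
where $ds_r=dr$ is Lebesgue measure in time. We have $b(u)=b(1)+\sum_{n\geq1}(b(u_n)-b(u_{n-1}))$. The $n$-th term is $n^2$-local, with $L^p(\Omega)$ norm at most $C2^{-n}$. Applying Lemma \ref{lem-local} to each term, we obtain, uniformly in $r\leq T$,
\[
\left\|\int_{\bR}\varphi(y)B(r,y)dy\right\|_p\leq C\|\varphi\|_{L^2(\bR)}\qquad\mbox{for $\varphi\in L^1(\bR)\cap L^2(\bR)$}.
\]
We use this with $\varphi=k_t(r,\cdot)-k_s(r,\cdot)$, followed by the Cauchy-Schwarz inequality in $r$. Together with \eqref{Ito} for the stochastic integral, it gives
\[
\|F_R(t)-F_R(s)\|_p\leq C\|k_t-k_s\|_{\cH}.
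\]
The Fourier transform of $k_t(r,\cdot)$ is that of $1_{[-R,R]}$, multiplied by $1_{\{r<t\}}e^{-(t-r)\xi^2/2}$. With $h=t-s$, the inequality $(1-e^{-a})^2\leq a$ for $a\geq0$ shows that, for $\xi\neq0$,
\[
\int_0^T\Big(1_{\{r<t\}}e^{-(t-r)\xi^2/2}-1_{\{r<s\}}e^{-(s-r)\xi^2/2}\Big)^2dr\leq\frac{(1-e^{-h\xi^2/2})^2}{\xi^2}+h\leq\frac{3h}2.
\]
By Plancherel's theorem, $\|k_t-k_s\|_{\cH}^2\leq3Rh$, which proves \eqref{incr}.

Since $p$ is arbitrary and $F_R(0)=0$, Kolmogorov's criteria (Theorem 3.23 and Corollary 16.9 of \cite{kallenberg02}) provide a modification which is H\"older continuous of every order $\gamma<1/2$, and show that $\{R^{-1/2}F_R(\cdot)\}_{R>0}$ is tight in $C([0,T])$. With Step 1, this completes the proof. \qed

\appendix

\section{Positivity of the limiting variance}

We need the following case of the classical comparison theorem.

\begin{theorem}[Shiga \cite{shiga94}, Corollary 2.4]
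\label{th-comp}
Let $\s$ be Lipschitz. Let $b_1(x,z)\leq b_2(x,z)$ be continuous functions on $\bR^2$ which are Lipschitz in $z$ uniformly in $x$, with $b_i(\cdot,0)$ bounded. If $u^i$ solves \eqref{SHE} with drift $b_i(x,u^i)$, for the same noise, then $u^1(t,x)\leq u^2(t,x)$ a.s. for all $(t,x)$.
\end{theorem}

The argument below is of Cram\'er-Rao type, in the form due to Chapman and Robbins \cite{CR51}. A change of measure of size $\e\sqrt R$ moves the mean of $\int_{-R}^Ru(t,x)dx$ by an amount of order $\e R$, so the standard deviation must be at least of order $\sqrt R$.

\medskip

{\bf Proof of Theorem \ref{main1}.(iii):} Fix $t>t_0$ and $R>0$. Let $\kappa=\s/(1+\s^2)$ and $g=\s\kappa$. Then $|\kappa|\leq1$, $g\geq0$, and $g$ is $L$-Lipschitz. Set
\[
\lambda(s)=\bE[g(u(s,0))],\qquad\Lambda=\int_0^t\lambda(s)ds.
\]
If $\Lambda$ were zero, the stochastic integral in the equation would vanish up to time $t$. We would then have $u=\mu$ and $\s(\mu)=0$ on $[0,t]$, contradicting $t>t_0$. So $\Lambda>0$.

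Choose a continuous function $\psi$ with $1_{[-R,R]}\leq\psi\leq1_{[-2R,2R]}$. For $\e\in(0,1]$, let $u^\e$ solve \eqref{SHE} with drift $b(z)+\e\psi(x)g(z)$, and let $w=\bE[u^\e-u]$.

\medskip

{\em Step 1. (Lower bound for $w$)} The function $w$ is the mild solution of $\partial_tw=\frac12\partial_x^2w+H$ with $w(0,\cdot)=0$, where $H=\bE[b(u^\e)-b(u)+\e\psi g(u^\e)]$ is bounded on $[0,t]\times\bR$. By Theorem \ref{th-comp}, $u^\e\geq u$, and hence $H+2Lw\geq\e\psi\lambda$. Variation of constants gives
\[
w(t,x)=\int_0^t\!\int_{\bR}e^{-2L(t-s)}G_{t-s}(x-y)(H+2Lw)(s,y)dyds.
\]
For $|y|\leq R$ and $s<t$, we have $\int_{-R}^RG_{t-s}(x-y)dx\geq\frac12\bP(\sqrt t|Z|\leq R)$. Therefore
\begin{equation}
\label{lower}
\int_{-R}^Rw(t,x)dx\geq\e\,e^{-2Lt}\Lambda R\,\bP(\sqrt t|Z|\leq R).
\end{equation}

{\em Step 2. (Upper bound for $w$)} Let $\eta(s,y)=\e\psi(y)\kappa(u(s,y))1_{\{s\leq t\}}$ and $M=\exp(\int\eta\,dW-\frac12\|\eta\|_{\cH}^2)$. Since $\|\eta\|_{\cH}^2\leq4Rt\e^2$, we have $\bE[M]=1$ and $\bE[M^2]\leq e^{4Rt\e^2}$. By Girsanov's theorem \cite{DZ14}, $W(ds,dy)-\eta(s,y)dsdy$ is a white noise under $M\,d\bP$. With respect to this noise, $u$ solves the equation of $u^\e$ on $[0,t]$, and its second moments remain bounded by the Cauchy-Schwarz inequality. The law of such a solution is determined by the Picard iterations, so $\bE[u^\e(t,x)]=\bE[Mu(t,x)]$. Consequently,
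\begin{equation}
\label{upper}
\int_{-R}^Rw(t,x)dx=\bE[(M-1)F_R(t)]\leq\s_R(t)\big(e^{4Rt\e^2}-1\big)^{1/2}.
\end{equation}
We combine \eqref{lower} and \eqref{upper}, divide by $\e$, and let $\e\to0$:
\[
\frac{\s_R^2(t)}R\geq\frac{e^{-4Lt}\Lambda^2}{4t}\,\bP(\sqrt t|Z|\leq R)^2>0.
\]
Letting $R\to\infty$ gives $\Sigma_{t,t}\geq e^{-4Lt}\Lambda^2/(4t)>0$. \qed

\end{document}
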